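\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\title{Three particles on a line and theta functions of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The quantum problem of three particles of equal mass on the line, with three
independent contact couplings, is solved below the break-up threshold for
generic couplings. The Faddeev equations are reduced to one second order
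difference equation of Askey--Wilson type at a sixth root of unity. Its spectral
curve has genus two, or genus one if two couplings agree. We show that the
three-body binding energy is determined by the vanishing of a theta function at
an explicit argument, and that the elastic and rearrangement amplitudes of
atom-dimer scattering are given by quotients of theta functions.
\end{abstract}

\maketitle

{\bf Contents.}
\begin{enumerate}
\item[\S 1] Introduction.
\item[\S 2] Gamma functions on a hyperelliptic curve.
\item[\S 3] The Faddeev equations.
\item[\S 4] The reduction to a second order difference equation.
\item[\S 5] The spectral curve.
\item[\S 6] The three-body bound state.
\item[\S 7] The atom-dimer amplitudes.
\item[\S 8] Appendix.
\end{enumerate}

\section{Introduction}

Our purpose is to compute the bound state and the atom-dimer scattering
amplitudes of the Hamiltonian
\begin{equation}\label{ham}
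-\partial_{x_1}^2-\partial_{x_2}^2-\partial_{x_3}^2-2\sqrt2\,\bigl(
\gamma_1\delta(x_2-x_3)+\gamma_2\delta(x_3-x_1)+\gamma_3\delta(x_1-x_2)\bigr)
\end{equation}
with independent real couplings $\gamma_1,\gamma_2,\gamma_3$.

For equal couplings the Yang--Baxter equation holds, and the eigenfunctions are
finite sums of plane waves in each sector, see McGuire \cite{M} and Yang
\cite{Y}. Unequal couplings produce diffraction, and only special cases have
been solved. These include impenetrable particles \cite{MH1} and, closest to the
present work, the case $\gamma_1=\gamma_2$, $\gamma_3=0$, for which Gaudin and
Derrida \cite{GD} found a transcendental equation for the binding energy. For
general couplings the Sommerfeld transform gives a system of functional
equations, see Lipszyc \cite{Li} and McGuire and Hurst \cite{MH2}. The latter
authors relate it to a Riemann--Hilbert problem with an algebraic coefficient.
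Lamacraft \cite{La} reviews this state of affairs and obtains the diffraction
amplitude to first order in the differences of the couplings. Numerical results
can be found in \cite{D} and \cite{KMS}. We know of no earlier exact formula
for the energy or the amplitudes with three independent couplings.

We start from the Faddeev equations, which in a rapidity variable become a
difference system of order six. The main observation is that four of the six
orders can be removed by Liouville's theorem, whatever the couplings are
(Theorem \ref{reduction}). What remains is an Askey--Wilson operator with a
potential that has one simple pole for each pair of particles. The spectral
curve of this operator has genus at most two. On the curve the equation is of
first order, and it is solved by a generalized gamma function. The outcome is
one vector $Z$ in the Jacobian for each parity. The bound state is given by
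$\vartheta(Z)=0$ (Theorem \ref{bound}), and the amplitudes are expressed through
theta quotients with the same $Z$ (Theorem \ref{scatt}).

Several of the tools are old. The use of difference equations in a three-body
model goes back to Jost \cite{J}. The spectral curve and its eigenvector divisor
are those of the theory of periodic difference operators \cite{vMM}. The passage
from a second order difference equation to a scalar Riemann--Hilbert problem on
a hyperelliptic curve is the method of Antipov and Silvestrov \cite{AS}.

The formulas require a nondegeneracy condition. We show that the bound state
satisfies it outside a proper analytic set of couplings, so that the energy in
the remaining cases follows by continuity. The amplitudes are computed for three
distinct couplings. Positive energies, at which the dimer can break up, are not
considered.

\section{Gamma functions on a hyperelliptic curve}

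In this section $\Sigma$ is the compact Riemann surface $v^2=\Delta(y)$, where
$\Delta$ is a polynomial of degree $2g+1$ with simple roots and $g\in\{1,2\}$.
We write $P\mapsto\bar P$ for the involution $v\mapsto -v$, and $z=y^{-1/2}$ for
the local coordinate at the point $\infty$.

\subsection{Theta functions}
We recall some classical facts, see \cite{F}. Fix canonical cycles $A_r,B_r$.
Let $\omega=(\omega_r)_{r=1}^g$ be the holomorphic differentials with
$\oint_{A_r}\omega_s=\delta_{rs}$, and put $\cA(P)=\int_\infty^P\omega$.
Congruences are taken modulo the period lattice. Let $\Omega_{P,Q}$ be the
normalized differential of the third kind with residues $1$ at $P$ and $-1$ at
$Q$. It is the integral of the normalized fundamental bidifferential from $Q$ to
$P$. Its $B_r$-period is $2\pi i\int_Q^P\omega_r$. It does not change when $P$
goes around $A_r$, and it increases by $2\pi i\omega_r$ when $P$ goes around
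$B_r$.

A function on the universal cover has \emph{type} $Z\in\mathbb{C}^g$ if it is
invariant along each $A_r$ and is multiplied by $e^{2\pi iZ_r}$ along $B_r$. By
Abel's theorem, a divisor $E$ is the divisor of a meromorphic function of type
$Z$ if and only if $\deg E=0$ and $\cA(E)\equiv Z$.

Let $\vartheta$ be the theta function whose half-integer characteristic is the
vector of Riemann constants for the base point $\infty$. Riemann's theorem
states that
\begin{equation}\label{riemann}
\vartheta(Z)=0\iff Z\equiv\cA(E)\ \text{ for a divisor $E\geq0$ of degree }g-1.
\end{equation}
For $Q\neq\infty$ the function $P\mapsto\vartheta(\cA(P)-\cA(Q))$ has divisor
$Q+(g-1)\infty$.

\subsection{The gamma function}
Let $\Gamma\subset\Sigma$ be a smooth oriented simple closed curve through
$\infty$. Subscripts $\mathrm l$ and $\mathrm r$ denote boundary values from its
left and its right. Let $G$ be a H\"older continuous zero-free function on
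$\Gamma$ with winding number $\nu$, and let $\log G$ be continuous on
$\Gamma\setminus\{\infty\}$. Let $\fD\geq0$ be a divisor on
$\Sigma\setminus\Gamma$ of degree $g+\nu$. With a base point
$P_0\notin\Gamma\cup\fD$, set
\begin{align}
Z&=\cA(\fD)+\frac1{2\pi i}\int_\Gamma\log G\;\omega,\label{Z}\\
\cG(P)&=\exp\Bigl(-\frac1{2\pi i}\int_\Gamma\log G\;\Omega_{P,P_0}
-\sum_{Q\in\fD}\int_{P_0}^P\Omega_{Q,\infty}\Bigr).\label{G}
\end{align}
The same paths from $\infty$ to the points of $\fD$ are used in both formulas.

\begin{lem}\label{gamma}
The function $\cG$ has type $-Z$, and it is meromorphic off $\Gamma$ with
divisor $-\fD$. On $\Gamma\setminus\{\infty\}$ it has continuous zero-free
boundary values, which satisfy $\cG_{\mathrm r}=G\,\cG_{\mathrm l}$. Near
$\infty$ we have $|\cG|\asymp|z|^g$.
\end{lem}
\begin{proof}
The type and the divisor follow from the listed properties of $\Omega$. The
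boundary relation is the Plemelj formula. The density $\log G$ has a jump
$2\pi i\nu$ at $\infty$, so the first term of the exponent is
$-\nu\log|z|+O(1)$ there. The second term is $(g+\nu)\log|z|+O(1)$.
\end{proof}

Cauchy integrals of this kind are treated in \cite{Zv}. In Section 5 the
boundary relation will be a first order difference equation, and $\cG$ will play
the part that the gamma functions of \cite{Ru} play for equations with
elementary coefficients.

\section{The Faddeev equations}

Removing the centre of mass from \eqref{ham} leaves the self-adjoint operator
$H_\gamma$ on $L^2(\R^2)$ with quadratic form
\[
\int_{\R^2}|\nabla u|^2-2\sum_{j=1}^3\gamma_j\int_\R|u(x\mathbf n_j)|^2dx,
\qquad u\in H^1(\R^2).
\]
Here $\mathbf n_1,\mathbf n_2,\mathbf n_3$ are unit vectors at mutual angles
$2\pi/3$. The essential spectrum is $[-\gamma_*^2,\infty)$, where
$\gamma_*=\max(0,\gamma_1,\gamma_2,\gamma_3)$. We fix an energy $-\kappa^2$ with
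$\kappa>0$, $\kappa\neq\gamma_j$, and a parity $\ep=\pm1$, meaning
$u(-\mathbf x)=\ep u(\mathbf x)$. Put
\[
a_j=\gamma_j/\kappa,\qquad h=\pi i/3,\qquad c=\cosh t,\qquad
c_\pm=\cosh(t\pm h),\qquad \ell=\sum_{j=1}^3\frac1{c-a_j},
\]
and let $e_1,e_2,e_3$ be the elementary symmetric functions of the $a_j$. The
channel $j$ is \emph{open} if $a_j>1$. In that case we write $a_j=\cosh t_j$
with $t_j>0$, and we put $p_j=\kappa\sinh t_j$ and $\tau_j=t_j-h/2$.

Let $\cC$ be a smooth graph over $\R$ in the $t$-plane, oriented from left to
right, symmetric under $t\mapsto-t$, and equal to $\R$ outside a compact set. It
passes below the points $t_j$ of the open channels, hence above the points
$-t_j$. It lies so close to $\R$ that $|\mathrm{Im}\,t|<\pi/12$ on it and no
other zero of any $c-a_j$ is met in deforming $\R$ to $\cC$. Let $\cS_r$ be the
closed strip between $\cC-rh$ and $\cC+rh$, so that $\cS_0=\cC$. Statements on
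holomorphy and growth on $\cS_r$ are meant to hold on $\cS_{r'}$ for some $r'>r$.
Estimates refer to $|t|\to\infty$. Convolutions are taken along $\cC$.

The Faddeev equations are
\begin{equation}\label{faddeev}
f_j=K*\sum_{l\neq j}a_l\phi_l+\beta_jb,\qquad f_j:=(c-a_j)\phi_j
\qquad(j=1,2,3),
\end{equation}
where
\[
K(t)=\frac{\sqrt3}{4\pi}\Bigl(\frac1{\cosh t+\frac12}
+\frac{\ep}{\cosh t-\frac12}\Bigr).
\]
In the \emph{homogeneous problem} all $\beta_j$ are zero. In \emph{problem $k$},
with $k$ an open channel, we take $\beta_j=1-\delta_{jk}$ and
$b(t)=K(t-t_k)+\ep K(t+t_k)$. A \emph{solution} is a triple of functions
$\phi_j$ of parity $\ep$ which are holomorphic and $O(e^{-3|t|/2})$ on $\cS_0$.
By Cauchy's theorem the choice of $\cC$ is immaterial. These equations are
standard, cf.\ \cite{D}. We derive them to fix the normalization.

\begin{lem}\label{eigen}
If $\kappa>\gamma_*$, the solutions of the homogeneous problem correspond
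bijectively to the elements of $\ker(H_\gamma+\kappa^2)$ of parity $\ep$.
\end{lem}
\begin{proof}
Write $u(x\mathbf n_j)=\int e^{ipx}\phi_j\,dp$. The eigenvalue equation reads
\begin{equation}\label{u}
u(\mathbf x)=\sum_l\frac{\gamma_l}{\pi}\int_{\R^2}
\frac{e^{i\mathbf k\cdot\mathbf x}\,\phi_l|_{p=\mathbf k\cdot\mathbf n_l}}
{|\mathbf k|^2+\kappa^2}\,d\mathbf k .
\end{equation}
For $\phi_l\in L^2(dp)$ the right-hand side lies in $H^1(\R^2)$. It has the
prescribed restrictions to the three lines if and only if
\[
\Bigl(1-\frac{\gamma_j}{\sqrt{p^2+\kappa^2}}\Bigr)\phi_j(p)=
\sum_{l\neq j}\frac{\sqrt3\,\gamma_l}{2\pi}\int_\R
\frac{\phi_l(p')\,dp'}{p^2+pp'+p'^2+\frac34\kappa^2}.
\]
For $p=\kappa\sinh t$ and $p'=\kappa\sinh t'$ the denominator equals
$\kappa^2(\cosh(t-t')+\frac12)(\cosh(t+t')-\frac12)$, and the last two factors
have sum $2\cosh t\cosh t'$. Partial fractions and the parity now give
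\eqref{faddeev} with $\cC=\R$. Finally, the restrictions of $u\in H^1$ lie in
$H^{1/2}$, which means $f_j\in L^2(dt)$. Since $K=O(e^{-|t|})$, equation
\eqref{faddeev} then shows that $f_j$ is holomorphic and $O(e^{-|t|/2})$ in a
strip around $\R$.
\end{proof}

Problem $k$ describes a collision of the dimer $k$ with the third particle. It
arises by adding the point masses $a_k^{-1}(\delta(t-t_k)+\ep\delta(t+t_k))$ to
$\phi_k$, and the position of $\cC$ is the outgoing condition. Taking the
residue at $t_j$, we obtain for open $j$ and $x\to+\infty$
\begin{equation}\label{amp}
\begin{split}
u(x\mathbf n_j)&=\kappa\bigl(\ep\delta_{jk}e^{-ip_kx}
+s^\ep_{jk}e^{ip_jx}\bigr)+o(1),\\
s^\ep_{jk}&=\delta_{jk}+\frac{2\pi i\,a_jf_j(t_j)}{\sinh t_j}.
\end{split}
\end{equation}
The numbers $s^\ep_{jk}$ are the elastic ($j=k$) and the rearrangement
($j\neq k$) amplitudes.

\section{The reduction to a second order difference equation}

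No condition on the couplings is needed in this section. We write
\[
F^\pm(t)=F(t\pm h/2),\qquad DF=F^+-\ep F^-.
\]
Thus $c^\pm$ involves a half step and $c_\pm$ a full step. We shall use the
identities
\begin{equation}\label{trig}
c_++c_-=c,\qquad \sinh(t\pm h/2)=\pm ic_\mp,\qquad
c^+c^-=c^2-\tfrac14,\qquad c^++c^-=\sqrt3\,c .
\end{equation}

\begin{lem}\label{liouville}
Let $F$ be holomorphic and $O(e^{|t|})$ on $\cS_{1/2}$, with $DF=0$. If $F$ is
odd or tends to zero, then $F=0$.
\end{lem}
\begin{proof}
The function extends to an entire function of period $2h$, that is, to a Laurent
series in $e^{3t}$. By the growth condition it is constant.
\end{proof}

We first solve the three equations separately, treating
$S=\ep\sum_la_l\phi_l$ as known.

\begin{lem}\label{single}
Let $S$ have parity $\ep$ and be holomorphic and $O(e^{-|t|})$ on $\cS_0$. For
each $j$ the equation
\begin{equation}\label{one}
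f_j=K*(\ep S-a_j\phi_j)+\beta_jb,\qquad f_j=(c-a_j)\phi_j,
\end{equation}
has exactly one solution $\phi_j$ of parity $\ep$ that is holomorphic and
$O(e^{-3|t|/2})$ on $\cS_0$. The function $f_j$ is meromorphic and
$O(e^{-|t|/2})$ on $\cS_1$. Its only possible poles there are simple ones at
$\pm(t_k-h)$, and $\Res_{t_k-h}f_j=-\ep\beta_j/2\pi i$. The function
\[
W_j=(c^--a_j)f_j^+-\ep(c^+-a_j)f_j^-
\]
is odd, and
\begin{equation}\label{diff}
D^2f_j=S-\ep c\,\phi_j,\qquad DW_j=(c-a_j)S .
\end{equation}
\end{lem}
\begin{proof}
Let $f_j\in L^2(\cC)$ solve \eqref{one} and have parity $\ep$. As in Lemma
\ref{eigen}, $\phi_j$ is holomorphic and $O(e^{-3|t|/2})$ on $\cS_0$. The kernel
satisfies $K(t+h)+K(t-h)=\ep K(t)$, and its poles nearest to $\R$ are $\pm h$,
with residues $\pm\ep/2\pi i$. Moving the contour of integration therefore
continues $f_j$ to $\cS_1$, with the poles of $\beta_jb$ only, and gives
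\[
f_j(t+h)+f_j(t-h)-\ep f_j(t)=S-\ep a_j\phi_j .
\]
This is the first formula of \eqref{diff}. The second follows from
\[
DW_j=(c-a_j)\bigl(f_j(t+h)+f_j(t-h)\bigr)-\ep(c_++c_--2a_j)f_j .
\]
The parity of $W_j$ is clear from its definition.

The operator $f\mapsto K*(f/(c-a_j))$ is Hilbert--Schmidt on $L^2(\cC)$ and
preserves parity. By the Fredholm alternative it remains to show that $S=0$ and
$\beta_j=0$ imply $\phi_j=0$. In this case $W_j=0$ by Lemma \ref{liouville}, so
$D\phi_j=0$. On $\cS_1$ the function $\phi_j$ has at most two poles $\pm t_0$,
both simple, where $\cosh t_0=a_j$ and $t_0$ lies above $\cC$. A pole at $t_0$
forces one at $t_0-h$, so $t_0=h/2$. But
$\phi_j(h/2+x)=\ep\phi_j(x-h/2)=\phi_j(h/2-x)$, which excludes a simple pole at
$h/2$. Hence $\phi_j$ has no poles, and it vanishes by Lemma \ref{liouville}.
\end{proof}

Consider the matrix
\begin{equation}\label{sigma}
\sigma(c)=\begin{pmatrix}1-c\ell&\ell\\ 2c-c^2\ell&c\ell-1\end{pmatrix},
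\qquad \sigma(c)^2=1,\qquad\det\sigma(c)=-1.
\end{equation}
With a column vector $L=(L_1,L_2)^T$ of functions we associate
\begin{equation}\label{UV}
U=\sinh t\,\bigl((c^2-\tfrac14)L_1-\sqrt3\,cL_2\bigr),\qquad V=-\sinh t\;L_2 .
\end{equation}

\begin{thm}\label{reduction}
The relation $DV=\ep\sum_ja_j\phi_j$ is a bijection between the solutions of
\eqref{faddeev} and the even meromorphic functions $L$ on $\cS_{1/2}$ with the
following properties.

{\bf (i)} $L^+=\ep\,\sigma(c)L^-$.

{\bf (ii)} $U$ and $V$ are $O(1)$.

{\bf (iii)} In the homogeneous problem $L$ is holomorphic. In problem $k$ its
only poles are simple ones at $\pm\tau_k$, and
\[
\Res_{\tau_k}L=-\frac1{2\pi a_k\cosh(t_k+h)}\begin{pmatrix}1\\a_k\end{pmatrix}.
\]
The $\phi_j$ are recovered from $S=DV$ by Lemma \ref{single}.
\end{thm}
\begin{proof}
We first rewrite the conditions in terms of $U$ and $V$. On $\cS_{1/2}$ the
factor $c^2-\frac14$ has no zero, and $\sinh t$ vanishes only at $0$. Hence $L$
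is even and satisfies (iii) if and only if $U,V$ are odd and satisfy:

(iii$'$) In the homogeneous problem $U,V$ are holomorphic. In problem $k$ their
only poles are simple ones at $\pm\tau_k$, with residues $a_k/2\pi i$ and
$1/2\pi i$ at $\tau_k$.

Put $N=U^--cV^-$. By \eqref{trig},
\[
N=-ic_+c_-(cL_1^--L_2^-),\qquad U^+-cV^+=ic_+c_-(cL_1^+-L_2^+),\qquad
V^\pm=\mp ic_\mp L_2^\pm .
\]
It follows that (i) is equivalent to the two equations
\begin{equation}\label{E}
DU=c\,DV,\qquad E:=(c\ell-2)N+\ep c_+V^++c_-V^-=0 .
\end{equation}

Call a pair of odd functions $(U,V)$ \emph{admissible} if it satisfies (ii),
(iii$'$) and $DU=c\,DV$. For such a pair $S=DV$ has parity $\ep$ and is
$O(e^{-|t|})$. Let $\phi_j$ be given by Lemma \ref{single}, and put
$X=\ep\sum_ja_j\phi_j-S$. We claim that $X=0$ if and only if $E=0$.

The function $W_j-U+a_jV$ is odd and is annihilated by $D$. It has no poles,
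because in problem $k$ the residue of $W_j$ at $\tau_k$ is
$\beta_j(a_k-a_j)/2\pi i=(a_k-a_j)/2\pi i$. By Lemma \ref{liouville},
$W_j=U-a_jV$. Evaluated at $t-h/2$, this says that
\begin{equation}\label{W}
(c-a_j)(Df_j)^--c_+f_j=U^--a_jV^-=N+(c-a_j)V^- .
\end{equation}
Next consider the odd function
\[
I=D\Bigl(\sum_ja_jf_j\Bigr)-e_1V+U .
\]
It is bounded and holomorphic on $\cS_{1/2}$, since in problem $k$ its residue at
$\tau_k$ is $\bigl((e_1-a_k)-e_1+a_k\bigr)/2\pi i=0$. We have
\begin{equation}\label{I}
DI=-cX,\qquad I^-=E+\ep c_+X .
\end{equation}
The first identity follows from \eqref{diff}. For the second, multiply \eqref{W}
by $a_j/(c-a_j)$, sum over $j$, and use $\sum_ja_j/(c-a_j)=c\ell-3$.

If $X=0$, then $I=0$ by Lemma \ref{liouville}, so $E=0$. If $E=0$, then
$I^-=\ep c_+X$ and $I^+=\ep I^--cX=-c_-X$. By \eqref{trig} this gives
$D(I/\sinh t)=0$. The function $I/\sinh t$ is holomorphic and tends to zero, so
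$I=0$ and $X=0$. This proves the claim.

Since $X=0$ says that the $\phi_j$ solve \eqref{faddeev}, it remains to see that
each solution comes from exactly one admissible pair. Uniqueness follows from
Lemma \ref{liouville}. For existence let $\lambda(t)=3\tanh(3t)/2\pi i$ if
$\ep=1$, and $\lambda(t)=3/(2\pi\cosh3t)$ if $\ep=-1$. Then $D\lambda=0$, the
parity of $\lambda$ is $-\ep$, and its residues at $h/2$ and $-h/2$ are
$1/2\pi i$ and $\ep/2\pi i$. With $S=\ep\sum_ja_j\phi_j$, the functions
$V=\lambda*S$ and $U=\lambda*(cS)$ are therefore odd, bounded and holomorphic on
$\cS_{1/2}$, with $DV=S$ and $DU=cS$. In problem $k$ add
$\chi=\ep\lambda(t-t_k)+\lambda(t+t_k)$ to $V$ and $a_k\chi$ to $U$.
\end{proof}

\begin{rema}
Eliminating $V$ from \eqref{E} gives, for $\ep=1$,
\[
\frac{c_+}{c_-}\bigl(N(t+h)-N(t)\bigr)+\frac{c_-}{c_+}\bigl(N(t-h)-N(t)\bigr)
+\Bigl(1+\sum_{j=1}^3\frac{a_j}{c-a_j}\Bigr)N(t)=0 .
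\]
Up to a constant factor, the first two terms form the Askey--Wilson operator
\cite{AW} in the variable $e^t$, with base $q=e^{\pi i/3}$ and parameters
$(1,-1,iq,-iq)$. McGuire's bound state has $a_1=a_2=a_3=\frac12$ and
$N=c_+c_-\sinh t/\bigl((c+\frac12)(c+1)\bigr)$.
\end{rema}

\section{The spectral curve}

From now on the $a_j$ are not all equal, and $g+1\in\{2,3\}$ is the number of
distinct values among them. Put
\[
y=-\sinh^23t,\qquad T_j=4a_j^3-3a_j,\qquad \Pi(y)=\prod(y-T_j^2),
\]
with one factor for each distinct value of $a_j$. The monodromy matrix of
equation (i) is
\[
M(t)=\sigma\bigl(\cosh(t+\tfrac{11}2h)\bigr)\cdots
\sigma\bigl(\cosh(t+\tfrac32h)\bigr)\,\sigma\bigl(\cosh(t+\tfrac12h)\bigr).
\]

\begin{lem}\label{mono}
{\bf (i)} We have $\det M=1$, $M(-t)=M(t)^{-1}$ and $M^+\sigma(c)=\sigma(c)M^-$.
The matrix $\Pi M$ is entire, and it equals the scalar $\Pi(0)$ at $t=0$.

{\bf (ii)} Let $x=e^t/2$. The matrix
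$\mathrm{diag}(1,x)^{-1}M\,\mathrm{diag}(1,x)$ is holomorphic at $x=\infty$. Its
value there is unipotent, has nonzero $(1,2)$ entry, and fixes the row vector
$(1/\sqrt3,-1)$.

{\bf (iii)} There is a polynomial $R$ of degree at most $g-1$ such that
\[
\tr M=2+\frac{yR(y)}{\Pi(y)} .
\]
\end{lem}
\begin{proof}
(i) The first three identities follow from \eqref{sigma} and $6h=2\pi i$. The
poles of $\sigma$ are simple, and
\[
\prod_{n=0}^5\bigl(\cosh(t+(n+\tfrac12)h)-a_j\bigr)=\frac{T_j^2-y}{16}.
\]
So $\Pi M$ is a Laurent polynomial in $e^t$. At $t=0$ the six arguments of
$\sigma$ form a palindrome. After clearing denominators, the factors therefore
multiply in pairs to scalars, with product $\Pi(0)$.

(ii) Let $d_n=\mathrm{diag}(1,xe^{nh})$. Since $c\ell\to3$ as $c\to\infty$, each
matrix $d_{n+1}^{-1}\,\sigma(\cosh(t+(n+\frac12)h))\,d_n$ tends to
\[
J=\begin{pmatrix}-2&3e^{-h/2}\\-e^{-h/2}&2e^{-h}\end{pmatrix}.
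\]
This is a Jordan block with eigenvalue $e^{-2h}$ and left eigenvector
$(1/\sqrt3,-1)$. The value in question is $J^6$.

(iii) By (i), $\Pi\,(\tr M-2)$ is an even $h$-periodic Laurent polynomial in
$e^t$ which vanishes at $t=0$. It is therefore a polynomial in $y$ divisible by
$y$. By (ii) its degree is at most $g$.
\end{proof}

The polynomial $R$ is written out in the appendix. The spectral curve is
\begin{equation}\label{curve}
\Sigma:\qquad v^2=\Delta(y):=(y-1)\,R(y)\,\bigl(4\Pi(y)+yR(y)\bigr).
\end{equation}

\begin{defi}
The point $a=(a_1,a_2,a_3)$ is regular if $\Delta$ has $2g+1$ simple roots and
$(\Pi M)_{12}(h/2)\neq0$.
\end{defi}

Assume that $a$ is regular. We choose $\cC$ such that for $s\in\cC$ none of the
three numbers $(\Pi M)_{12}(s\pm h/2)$ and $\Delta(y)/(y-1)|_{y=\cosh^23s}$
vanishes. This is possible because their zeros form a discrete symmetric set
which does not contain $0$. Let $w(s)$ be a continuous square root of the third
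number. It is an even function of $s$.

The map $t\mapsto y$ identifies the interior of $\cS_{1/2}$, modulo
$t\mapsto-t$, with the plane slit along an arc from $1$ to $\infty$. The inverse
image of this arc in $\Sigma$ is the smooth simple closed curve
\[
\Gamma:\qquad s\mapsto(\cosh^23s,\;w(s)\sinh3s),\qquad s\in\cC,
\]
completed by $\infty$. In this way even functions of $t$ become functions on
$\Sigma\setminus\Gamma$. Their boundary values from the left and from the right
are their values at $t=s-h/2$ and at $t=s+h/2$. Near $\infty$ we have
$|z|\asymp|c|^{-3}$.

By Lemma \ref{mono} the matrix
\[
\Theta=\coth(3t)\,\Pi(y)\,(M-M^{-1})
\]
is even, traceless and holomorphic on $\cS_{1/2}$, and $\Theta^2=\Delta(y)$. Its
left eigenvector for the eigenvalue $v$ is
\begin{equation}\label{zeta}
\rho=(\zeta,-1),\qquad \zeta=\frac{\Theta_{22}-v}{\Theta_{12}} .
\end{equation}
On the two sides of $\Gamma$ the matrix $\Theta/\sinh3s$ is holomorphic, with
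distinct eigenvalues $\pm w(s)$ and nonzero $(1,2)$ entry. So $\zeta$ has
holomorphic boundary values on $\Gamma\setminus\{\infty\}$. Write
$\bar\zeta(P)=\zeta(\bar P)$, and similarly for other functions. Since
$\deg R=g-1$, the eigenvalues of $M$ differ by a quantity of exact order $x^{-3}$
at $x=\infty$. By Lemma \ref{mono}(ii), $\zeta/x$ is holomorphic at $x=\infty$
on each sheet, and
\begin{equation}\label{asym}
\zeta=\frac c{\sqrt3}+O(1),\qquad
c^2(\zeta-\bar\zeta)\ \text{ has a finite nonzero limit on each sheet.}
\end{equation}

\begin{defi}\label{data}
Let $\fD$ be the divisor of poles of $\zeta$ on $\Sigma\setminus\Gamma$. For
$s\in\cC$ put
\[
G(s)=\frac{\cosh(s+h/2)}{\cosh(s-h/2)}
\Bigl(\sum_{j=1}^3\frac{\cosh s-\zeta_{\mathrm r}(s)}{\cosh s-a_j}-1\Bigr).
\]
Let $Z_\ep$ and $\cG_\ep$ be given by \eqref{Z} and \eqref{G}, with $G$ replaced
by $\ep G$.
\end{defi}

Since $\Theta^+\sigma=\sigma\Theta^-$, the row vector $\rho_{\mathrm r}\sigma$ is
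a nonzero multiple of $\rho_{\mathrm l}$. Comparing second components gives
\begin{equation}\label{jump}
(c\rho)_{\mathrm r}\,\sigma(\cosh s)=G(s)\,(c\rho)_{\mathrm l}.
\end{equation}
Thus $G$ has no zeros. By \eqref{asym} and $2-\sqrt3e^{\pm h/2}=e^{\mp h}$, it is
a convergent power series in $e^{\mp s}$ with constant term $1$ as
$s\to\pm\infty$. Hence $G$ is H\"older continuous on $\Gamma$. The next lemma
supplies the remaining hypothesis of Lemma \ref{gamma}.

\begin{lem}\label{local}
{\bf (i)} Let $L$ be an even meromorphic function. At an interior point of
$\cS_{1/2}$ it is holomorphic if and only if $\mathrm{div}(\rho L)\geq-\fD$ at
the corresponding points of $\Sigma$.

{\bf (ii)} We have $\deg\fD=g+\nu$, where $\nu$ is the winding number of $G$.
\end{lem}
\begin{proof}
(i) Regard $\Theta$ and $L$ as functions of $y$. Since $\Theta^2=\Delta$ has
simple zeros, $\Theta$ is nowhere zero. Being traceless, it has locally a
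constant cyclic vector $\xi$. Write $L=\alpha_0\xi+\alpha_1\Theta\xi$, so that
$\rho L=(\alpha_0+\alpha_1v)\,\rho\xi$. A nonzero left eigenvector cannot
annihilate a cyclic vector, so $\rho\xi$ has divisor exactly $-\fD$. Finally,
$\alpha_0+\alpha_1v$ is holomorphic on $\Sigma$ if and only if $\alpha_0$ and
$\alpha_1$ are holomorphic in $y$.

(ii) In the same notation,
$(\zeta-\bar\zeta)\det(\xi,\Theta\xi)=2v\,(\rho\xi)(\bar\rho\xi)$. So the divisor
of $\eta=c^2(\zeta-\bar\zeta)$ on $\Sigma\setminus\Gamma$ is the sum of the $2g$
branch points off $\Gamma$, minus $\fD+\bar\fD$. Formula \eqref{jump} at $-s$,
together with $\sigma^2=1$, shows that $\bar\rho$ satisfies \eqref{jump} with
$1/G(-s)$ in place of $G(s)$. Taking determinants, we get
$\eta_{\mathrm r}=-\eta_{\mathrm l}\,G(s)/G(-s)$. The factor on the right has
winding number $2\nu$. By \eqref{asym} the argument principle applies to $\eta$
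on $\Sigma\setminus\Gamma$, and it gives $2g-2\deg\fD=-2\nu$.
\end{proof}

\begin{prop}\label{scalar}
The formula
\begin{equation}\label{Phi}
\zeta L_1-L_2=\Phi=\frac{\cG_\ep\,Y}{\cosh t}
\end{equation}
is a linear bijection between

{\bf (a)} the even meromorphic functions $L$ on $\cS_{1/2}$, without poles on the
boundary, that satisfy \textup{(i)} and \textup{(ii)} of Theorem
\ref{reduction}, and

{\bf (b)} the meromorphic functions $Y$ of type $Z_\ep$ that have no poles on
$\Gamma\setminus\{\infty\}$ and a pole of order at most $g-1$ at $\infty$.

The function $L$ is holomorphic at a point if and only if $Y$ is holomorphic at
the corresponding points of $\Sigma$.
\end{prop}
\begin{proof}
The map $L\mapsto\Phi$ is inverted by
\begin{equation}\label{inverse}
L_1=\frac{\Phi-\bar\Phi}{\zeta-\bar\zeta},\qquad L_2=\zeta L_1-\Phi .
\end{equation}
The vectors $\rho$ and $\bar\rho$ are independent on the boundary. By
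\eqref{jump} at $s$ and at $-s$, equation (i) is therefore equivalent to
$(c\Phi)_{\mathrm r}=\ep G\,(c\Phi)_{\mathrm l}$. By Lemma \ref{gamma} this means
that $Y=c\Phi/\cG_\ep$, which has type $Z_\ep$, continues holomorphically across
$\Gamma\setminus\{\infty\}$.

Suppose that $U$ and $V$ are bounded. By \eqref{UV} and \eqref{asym},
\[
\Phi=\frac{\zeta U+(c^2-\frac14-\sqrt3\,c\zeta)V}{(c^2-\frac14)\sinh t}
=O(c^{-2}).
\]
Hence $Y=o(z^{-g})$, and the isolated singularity of $Y$ at $\infty$ is at worst
a pole of order $g-1$.

Conversely, let $Y$ be as in (b). Then $\Phi=O(z/c)=O(c^{-4})$, so
$L_1=O(c^{-2})$ by \eqref{asym} and \eqref{inverse}. It follows that
\[
V=-\sinh t\,(\zeta L_1-\Phi),\qquad
U=\sinh t\,\bigl((c^2-\tfrac14-\sqrt3\,c\zeta)L_1+\sqrt3\,c\,\Phi\bigr)
\]
are $O(1)$ on the closed strip. Equation (i) continues $L$ to a wider strip. The
bounds persist there, because \eqref{E} can be written as
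\[
c_+DV=\ep\bigl((c\ell-3)cV^--(c\ell-2)U^-\bigr),\qquad DU=c\,DV .
\]
The last assertion follows from Lemmas \ref{local}(i) and \ref{gamma}.
\end{proof}

\section{The three-body bound state}

In this section $\kappa>\gamma_*$, so that all channels are closed.

\begin{lem}\label{atmost}
For every $\gamma\in\R^3$ the operator $H_\gamma$ has at most one eigenvalue
below $-\gamma_*^2$. This eigenvalue is simple and its eigenfunction is even.
\end{lem}
\begin{proof}
We may assume that $\gamma_*>0$. If all couplings equal $\gamma_*$, the
uniqueness in Lemma \ref{single} gives $\phi_1=\phi_2=\phi_3$. By \eqref{u},
every eigenfunction below $-\gamma_*^2$ is then invariant under the reflections
in the three lines. It restricts to an eigenfunction of the Robin Laplacian with
parameter $\gamma_*$ on a sector of opening $\pi/3$. By \cite{KP}, the spectrum
of that operator below $-\gamma_*^2$ consists of the simple eigenvalue
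$-4\gamma_*^2$. In general $H_\gamma\geq H_{(\gamma_*,\gamma_*,\gamma_*)}$, and
the min-max principle applies. The eigenfunction is a ground state, so it has
constant sign and is even.
\end{proof}

\begin{thm}\label{bound}
Let $\kappa>\gamma_*$ and let $a=\gamma/\kappa$ be regular. Then $-\kappa^2$ is
an eigenvalue of $H_\gamma$ if and only if
\begin{equation}\label{main}
\vartheta\Bigl(\cA(\fD)+\frac1{2\pi i}\int_\Gamma\log G\;\omega\Bigr)=0,
\end{equation}
where $\vartheta$ is the theta function of the curve \eqref{curve}, and $\fD$ and
$G$ are as in Definition \ref{data}.
\end{thm}
\begin{proof}
By Lemma \ref{atmost} we may take $\ep=1$. By Lemma \ref{eigen}, Theorem
\ref{reduction} and Proposition \ref{scalar}, $-\kappa^2$ is an eigenvalue if and
only if there is a nonzero $Y$ of type $Z_1$ with
$\mathrm{div}\,Y\geq-(g-1)\infty$. The divisor of such a function is
$E-(g-1)\infty$, with $E\geq0$ of degree $g-1$. By Abel's theorem it exists if
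and only if $\cA(E)\equiv Z_1$ for some such $E$. Now use \eqref{riemann}.
\end{proof}

\begin{rema}
If exactly two couplings agree, then $g=1$, and \eqref{main} says that
\[
\sum_{Q\in\fD}\int_\infty^Q\frac{dy}v+\frac1{2\pi i}\int_\Gamma\log G\,\frac{dy}v
\]
is a period of $dy/v$. This covers two identical bosons and a third particle of
the same mass, with two independent interaction strengths. In the case
$a=(a_1,a_1,0)$ of Gaudin and Derrida, the finite branch points are $0$, $1$ and
$9a_1^2$.
\end{rema}

It remains to check that the bound state does not stay inside the set of
irregular points. Let $\mathcal B\subset\R^3$ be the set of $\gamma$ for which
$H_\gamma$ has an eigenvalue $-\kappa(\gamma)^2<-\gamma_*^2$.

\begin{prop}\label{generic}
The set $\mathcal B$ is open and connected, and $\kappa(\gamma)$ is real analytic
on it. The point $\gamma/\kappa(\gamma)$ is regular with $g=2$ outside a proper
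real analytic subset of $\mathcal B$. The same holds with $g=1$ on the
intersection of $\mathcal B$ with each plane $\gamma_j=\gamma_k$.
\end{prop}
\begin{proof}
Openness and analyticity follow from the perturbation theory of a simple
isolated eigenvalue. Raising the smaller couplings to $\gamma_*$ lowers the form
and fixes the threshold. This joins any point of $\mathcal B$ to the ray of equal
positive couplings, and it can be done within a plane $\gamma_j=\gamma_k$. So all
the sets in question are connected. For fixed $g$, regularity is the
nonvanishing of a polynomial in $a$. It therefore suffices to find one regular
bound state for each $g$.

Take $\gamma=(1,1,0)$. The trial function $\exp(-d_1-d_2)$, with $d_j$ the
distance to $\R\mathbf n_j$, has energy $-2$. The ground state for $(1,1,1)$ has
energy $-4$ and does not vanish on the third line. Hence $2\leq\kappa^2<4$, and
$a=(\alpha,\alpha,0)$ with $\frac14<\alpha^2\leq\frac12$. In particular
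$T=4\alpha^3-3\alpha$ satisfies $0<T^2<1$. By the appendix,
\[
\Delta=-128\alpha^4(3-2\alpha^2)\,y(y-1)(y-9\alpha^2),
\]
and $M_{12}(h/2)$ is finite and nonzero by \eqref{tip}. As $\Pi(1)\neq0$, this
point is regular with $g=1$.

Now let $a=(a_1,a_2,0)$ be close to $(\alpha,\alpha,0)$, with $a_1\neq a_2$. Then
$(\Pi M)_{12}(h/2)\neq0$ by continuity, and
\[
\Delta=y(y-1)R(y)\bigl(4(y-T_1^2)(y-T_2^2)+R(y)\bigr).
\]
This polynomial has degree five, and its roots are close to
$0,1,9\alpha^2,T^2,T^2$. A multiple root would be a common root of the last two
factors, which requires $R(T_1^2)R(T_2^2)=0$. By \eqref{split} and the symmetry
in $a_1,a_2$, both $R(T_1^2)$ and $R(T_2^2)$ are nonzero multiples of $a_1-a_2$.
So $a$ is regular with $g=2$. This applies to the bound state for
$(\gamma_1,\gamma_2,0)$ close to $(1,1,0)$ with $\gamma_1\neq\gamma_2$.
\end{proof}

For the couplings of Proposition \ref{generic}, the point $\gamma/\kappa$ is
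regular for all but finitely many $\kappa$. Among the regular values
$\kappa>\gamma_*$, equation \eqref{main} has the single root $\kappa(\gamma)$.

\section{The atom-dimer amplitudes}

In this section the three couplings are distinct, $a$ is regular, and at least
one channel is open. Let $j$ be open. Then $\tau_j$ lies inside $\cS_{1/2}$, and
$y(\tau_j)=T_j^2>1$. We have $R(T_j^2)\neq0$, since otherwise $\Delta$ would have
a double root. Hence there are two points $P_j$ and $\bar P_j$ of $\Sigma$ over
$T_j^2$, where
\[
P_j=\bigl(T_j^2,\;T_j^2R(T_j^2)\tanh3t_j\bigr).
\]
We use $t-\tau_j$ as local coordinate at both.

\begin{lem}\label{point}
At $P_j$ we have $\zeta=a_j+O\bigl((t-\tau_j)^2\bigr)$, whereas
$\zeta(\bar P_j)\neq a_j$.
\end{lem}
\begin{proof}
In this proof $c$ and $\ell$ are evaluated at $t+h/2$. We have
$\Pi M=M'\cdot(c-a_j)\sigma(c)$ with $M'$ entire. At $t=\tau_j$ the last factor
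equals $(1,a_j)^T(-a_j,1)$. So $(a_j,-1)$ is a left eigenvector of $\Pi M$ with
eigenvalue $\tr(\Pi M)=T_j^2R(T_j^2)\neq0$, and it is annihilated by the adjugate
$\Pi M^{-1}$. Since $\coth3\tau_j=\tanh3t_j$, this gives $\zeta(P_j)=a_j$. The
eigenvector at $\bar P_j$ is independent of this one.

Near $P_j$ put $(r_1,r_2)=\rho M'$. Then $(r_1,r_2)(c-a_j)\sigma(c)$ is a nonzero
multiple of $\rho$. Hence $r_1+cr_2\neq0$ at $P_j$, and \eqref{sigma} yields
\[
c-\zeta=\Bigl(\ell-\frac{r_2}{r_1+cr_2}\Bigr)^{-1}
=c-a_j+O\bigl((c-a_j)^2\bigr).\qedhere
\]
\end{proof}

For an open channel $k$ define a single-valued function on
$\Sigma\setminus\Gamma$, and a constant, by
\[
\Phi_k(P)=\frac{\cG_\ep(P)}{\cosh t}\;
\frac{\vartheta\bigl(\cA(P)-\cA(\bar P_k)-Z_\ep\bigr)}
{\vartheta\bigl(\cA(P)-\cA(\bar P_k)\bigr)},\qquad
C_k=\lim_{P\to\bar P_k}\frac{(t-\tau_k)\,\Phi_k(P)}{\zeta(P)-a_k}.
\]

\begin{thm}\label{scatt}
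The homogeneous problem has a nonzero solution if and only if
$\vartheta(Z_\ep)=0$. If $\vartheta(Z_\ep)\neq0$, then problem $k$ has exactly
one solution, $C_k\neq0$, and for all open channels $j$
\begin{equation}\label{s}
s^\ep_{jk}=\frac{a_j\cosh(t_j-h)}{a_k\cosh(t_k+h)\,\sinh t_j}\;
\frac{\Phi_k(P_j)}{C_k}.
\end{equation}
\end{thm}
\begin{proof}
The first statement is proved like Theorem \ref{bound}, and it implies the
uniqueness. Let $Y$ be the theta quotient in $\Phi_k$. It has type $Z_\ep$, a
pole of order at most $g-1$ at $\infty$, and no other pole except at $\bar P_k$.
There it has a simple pole, because $\vartheta(-Z_\ep)\neq0$.

Let $L$ correspond to $Y$ under Proposition \ref{scalar}. By Lemma
\ref{local}(i), applied to $L$ and to $(y-T_k^2)L$, its only poles are simple
ones at $\pm\tau_k$. The residue at $\tau_k$ is annihilated by
$\rho(P_k)=(a_k,-1)$, because $\Phi_k$ is regular at $P_k$. So $a_kL_1-L_2$ is
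regular at $\tau_k$. The identity
\[
\frac{\Phi_k}{\zeta-a_k}=L_1+\frac{a_kL_1-L_2}{\zeta-a_k}
\]
then shows that $\Res_{\tau_k}L=C_k(1,a_k)^T$, and in particular $C_k\neq0$. By
Lemma \ref{point} we have $\Phi_k(P_j)=(a_jL_1-L_2)(\tau_j)$ for all open $j$,
including $j=k$.

Now divide $L$ by $-2\pi a_k\cosh(t_k+h)\,C_k$. The new $L$ satisfies all the
conditions of Theorem \ref{reduction}, and so it gives the solution of problem
$k$. By \eqref{W}, \eqref{UV} and \eqref{trig},
\[
c_+f_j-(c-a_j)(Df_j)^-=
ic_+\bigl(c_-(a_jL_1^--L_2^-)+(c-a_j)(c_-L_1^--L_2^-)\bigr).
\]
Let $t\to t_j$. By Lemma \ref{single}, $f_j$ is regular at $t_j$ and at $t_j-h$,
so the second term on the left tends to zero. By condition (iii), the term
$(c-a_j)(c_-L_1^--L_2^-)$ tends to $\delta_{jk}\sinh t_k/(2\pi a_k)$. Its
contribution cancels the term $\delta_{jk}$ in \eqref{amp}, and we are left with
\[
s^\ep_{jk}=-\frac{2\pi a_j\cosh(t_j-h)}{\sinh t_j}\,(a_jL_1-L_2)(\tau_j).
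\]
This is \eqref{s}.
\end{proof}

\begin{rema}
For fixed $\gamma$, the values of $\kappa$ with $\vartheta(Z_\ep)=0$ are
isolated. Indeed, for fixed $\cC$ the system \eqref{faddeev} is a Fredholm
equation which depends analytically on $\kappa$. For small
$\mathrm{Im}\,\kappa<0$ the points $t_j$ move into the upper half plane, and
$\cC$ can be replaced by $\R$. As in Lemma \ref{eigen}, a nonzero homogeneous
solution would then give a nonzero $u\in H^1(\R^2)$ with
\[
\|\nabla u\|^2+\|u\|^2=\frac2\kappa\sum_j\gamma_j\int_\R|u(x\mathbf n_j)|^2dx .
\]
This is impossible for nonreal $\kappa$, and the analytic Fredholm theorem
applies.
\end{rema}

\section{Appendix}

We collect here the polynomial identities that result from multiplying out the
six matrices in $M$. For $g=2$,
\[
R(y)=32\,n_1n_2+16\,n_3\,(y-1),
\]
where
\begin{align*}
n_1&=3+10e_2+8e_2^2-6e_1^2-8e_1e_3,\\
n_2&=e_2^2(3e_1^2-1-7e_2-4e_2^2)+e_1e_3(3+34e_2+20e_2^2-12e_1^2)\\
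&\qquad-4e_3^2(9+6e_2+4e_1^2),\\
n_3&=3e_1^2e_2^2-8e_2^3-6e_1e_2e_3+27e_3^2-6e_2^2+18e_1e_3 .
\end{align*}
Since $R$ is linear, it is enough to verify this at $y=1$ and at $y=0$.

For $\ep=1$ the function $F=cN/(c_+c_-)$ satisfies $F(t+h)+F(t-h)=QF(t)$, with
$Q=(c-\frac3{4c})\ell-1$. Let $Q_0,Q_1,Q_2,Q_3$ be the values of $Q$ at
$c=1,\frac12,-\frac12,-1$. At $y=1$ the periodic recurrence splits into an odd
and an even part, and
\[
\frac{R(1)}{\Pi(1)}=(Q_1Q_2-1)\bigl((Q_0Q_1-2)(Q_2Q_3-2)-Q_0Q_3\bigr).
\]
The numerators of the two factors are proportional to $n_1$ and $n_2$.

At $y=0$ we have $M=1$ for generic $a$, hence
$9R(0)=\Pi(0)\det\frac{dM}{dt}(0)$. With $m_1=e_2+\frac34$ and
$m_2=e_3+\frac34e_1$, this gives
\begin{align*}
R(0)={}&-768(3m_1e_3-m_2e_2)^2\\
&+256(m_1e_2-m_2e_1)\bigl(4(e_2^2-4e_1e_3)(m_2e_1-m_1^2)
+24m_2e_2e_3-3m_1(e_2^2+16e_3^2)\bigr).
\end{align*}

For $a_1=a_2$ the above polynomial $R$ is divisible by $y-T_1^2$. The quotient is
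the constant $R$ belonging to $g=1$, namely
\[
R=-32a_1^2(a_1-a_3)^2\,(3-2a_1^2-4a_1a_3-6a_3^2).
\]
For $a_3=0$ this constant satisfies $T_1^2-R/4=9a_1^2$.

The proof of Proposition \ref{generic} uses two more formulas, both at
$a=(\alpha,\alpha,0)$. The polynomial $R$ for $g=2$ satisfies
\begin{equation}\label{split}
R(T_1^2)=0,\qquad
\frac{\partial}{\partial a_2}R(T_1^2)
=96\alpha^5(1-4\alpha^2)(3-2\alpha^2)(3-4\alpha^2).
\end{equation}
Furthermore,
\[
(c-\alpha)\sigma(c)=\begin{pmatrix}-2c&3-\alpha/c\\-c(c+\alpha)&2c\end{pmatrix}
\]
and $M(h/2)=\sigma(1)\sigma(\frac12)\sigma(-\frac12)\sigma(-1)\sigma(-\frac12)
\sigma(\frac12)$, so that
\begin{equation}\label{tip}
M_{12}(h/2)=\frac{6\bigl(\alpha^2(4\alpha^2-8\alpha+11)+24\alpha-9\bigr)}
{(4\alpha^3-3\alpha)^2-1}.
\end{equation}
The numerator is positive for $\alpha\geq\frac12$.

\end{document}
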